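\documentclass{amsart}
\usepackage{amssymb,amscd}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{expl}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\Hoch}{\operatorname{Hoch}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\ul}{\underline}

\begin{document}

\title{Infinity-Inner-Products and Graphs of Arbitrary Genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tradler's graph-complex for A$_\infty$-algebras with $\infty$-inner-product consists of trees. For unital algebras with nondegenerate $\infty$-inner-product it is extended here to ribbon graphs of any genus, without assuming cyclic symmetry. Its rational homology is shown to be that of the moduli space of surfaces with two vector fields having no common zero. In contrast to the cyclic case, the Miller--Morita--Mumford classes vanish in this complex, and a new operation of degree one appears.
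\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An $\infty$-inner-product on an A$_\infty$-algebra $A$ is a system of forms
$$\langle\dots\rangle_{k,l}:A^{\otimes k+l+2}\longrightarrow\Q$$
which constitute a map of A$_\infty$-bimodules $A\to A^*$. Tradler represented their composites with the multiplications by planar trees, and proved that these trees form a chain-complex \cite[Theorem 5.6]{T}. That complex is now well understood. It is the cellular complex of a family of contractible polytopes \cite{TU}, and it has analogues for cyclic Koszul operads \cite{LT}.

If the inner product is nondegenerate, then inputs can be contracted with each other, and graphs of every genus occur. For \emph{cyclic} A$_\infty$-algebras this gives Kontsevich's ribbon graph-complex, which computes the homology of the moduli spaces of surfaces \cite{K,C1}. To replace an $\infty$-inner-product by a cyclic one, however, one needs a lift to cyclic cohomology \cite{KS}, and such a lift need not exist. The graphs used for co-inner-products in \cite{KTV} also have cyclic symmetry built in. The purpose of this paper is to determine the graph homology in all genera without that symmetry.

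Section 2 defines a graph-complex $G(\Sigma)$ for an oriented surface $\Sigma$ with boundary. When $\Sigma$ is a disc, it contains the corresponding part of Tradler's complex.

Section 3 studies a single vertex. Its possible labels form a complex with the homology of a $3$-sphere, whereas a cyclic algebra has only one label.

Section 4 introduces the moduli space $\mathcal M(\Sigma)$ of surfaces of type $\Sigma$ with two vector fields that never vanish simultaneously. Configuration spaces are used to bound the graph homology from above.

Section 5 contains the main result, Theorem \ref{main}:
$$H_*(G(\Sigma))\cong H_*(\mathcal M(\Sigma);\Q)$$
for every stable $\Sigma$, compatibly with gluing. The projection onto Kontsevich's complex corresponds to forgetting the vector fields. It follows that trees have homology exactly in degrees $0$ and $1$, that modular forms appear in genus one, and that for surfaces with one fixed boundary circle the homology of any given positive degree vanishes in large genus.

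Vector spaces and homology are taken over $\Q$, differentials have degree $-1$, and the Koszul sign rule is used throughout. Formulas are written on the suspension $V=sA$. Forms on $A$ and on $V$ are identified by suspension, with no sign on elements of $A$ of degree $0$. The inputs $v_1,v_2,\dots$ are always assumed to be \emph{even} elements of $V$. This loses nothing, since an odd input may be multiplied by an auxiliary odd scalar.

\section{Inner-product-graphs}

We first recall the structure from \cite[Propositions 2.4 and 5.4]{T}. For a multilinear map $\varphi$ on $V$, let $d\varphi$ be its graded commutator with the differential $D_1$ of $V$.

\begin{defn}
An \textbf{A$_\infty$-algebra with $\infty$-inner-product} is given by maps $D_n:V^{\otimes n}\to V$ of degree $-1$, with $D_1^2=0$, and forms
$$\omega_{k,l}(x_1,\dots,x_k,\ul x,y_1,\dots,y_l,\ul y)$$
of degree $-2$, such that
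\begin{align}
dD_n&=-\sum_{i,j\geq2}D_i(\dots,D_j(\dots),\dots)\qquad(n\geq 2),\label{dD}\\
d\omega_{k,l}&=\sum_{j\geq2}\omega(\dots,D_j(\dots),\dots).\label{dw}
\end{align}
The underlined entries are called special. In \eqref{dw}, $D_j$ is applied to each cyclic interval containing at most one special entry, and its output is special if one of its inputs is. If the interval wraps around, its initial entries are first moved behind $\ul y$. The Koszul signs of this move, and of $D_j$ passing the entries on its left, are understood.
\end{defn}

Write $\omega_{0,0}=\sigma+\tau$, where $\sigma$ is graded antisymmetric and $\tau$ is graded symmetric on $V$. On $A$, the form $\sigma$ is the symmetric part of $\langle\,,\rangle_{0,0}$.

\begin{defn}\label{unital}
The structure is \textbf{unital} if there is a cycle $u\in V$ of degree $1$ with
\begin{equation}\label{unit}
\begin{gathered}
D_2(u,x)=x,\qquad D_2(x,u)=(-1)^{|x|+1}x,\qquad D_n(\dots,u,\dots)=0\quad(n\geq3),\\
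\omega_{k,l}(\dots,u,\dots)=0\quad\text{if this $u$ is not special.}
\end{gathered}
\end{equation}
It is \textbf{nondegenerate} if $A$ is finite-dimensional and $\sigma$ is nondegenerate.
\end{defn}

No symmetry is required of any $\omega_{k,l}$. See Remark \ref{scope} for the scope of these conditions.

\begin{defn}
A \textbf{surface} $\Sigma$ is compact, connected and oriented, has nonempty boundary, and comes with finitely many disjoint numbered boundary intervals, called legs. The disc and the annulus without legs are excluded. The disc with $n$ legs is denoted by $P_n$, and $\Sigma$ is \textbf{stable} if it is not $P_1$ or $P_2$. Let $\Diff(\Sigma)$ be the group of orientation-preserving diffeomorphisms which are the identity near the legs, and let $\Gamma=\pi_0\Diff(\Sigma)$.
\end{defn}

A \emph{graph on $\Sigma$} is a ribbon graph with legs, together with an isotopy class of identifications of its thickening with $\Sigma$. Such an object has no automorphisms, and $\Gamma$ acts on the set of these graphs with finite stabilizers.

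\begin{defn}
An \textbf{inner-product-graph} is a graph on $\Sigma$ with vertices of the following kinds:
\begin{itemize}
\item[i)] black, with one output and $n\geq2$ inputs, standing for $\sigma(D_n(\dots),\cdot)$, of degree $n-2$;
\item[ii)] white, with an ordered pair of special half-edges, standing for $\omega_{k,l}$ with $k+l>0$, of degree $k+l$;
\item[iii)] white, with two half-edges, both special, standing for $\tau$ and having its symmetry, of degree $0$;
\item[iv)] univalent, standing for the unit $u$, of degree $0$.
\end{itemize}
An edge stands for contraction with the inverse of $\sigma$, so that $\sigma$ itself is a line without a vertex. Reordering the vertices produces Koszul signs. Let $\widetilde G(\Sigma)$ be the span of these graphs modulo the relations \eqref{unit}. The map $d$ acts on one vertex at a time by \eqref{dD}, \eqref{dw} and $d\tau=du=0$, where $\omega_{0,0}$ means $\sigma+\tau$. The \textbf{graph-complex} is the space of coinvariants
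$$G(\Sigma):=\widetilde G(\Sigma)_\Gamma,$$
in which the identification of the thickening with $\Sigma$ is forgotten.
\end{defn}

\begin{prop}\label{complex}
\begin{itemize}
\item[(a)] The map $d$ is well-defined, has degree $-1$, and $d^2=0$.
\item[(b)] The graphs to which none of the relations \eqref{unit} applies form a basis of $\widetilde G(\Sigma)$.
\item[(c)] Tradler's diagrams with $k$ upper and $l$ lower inputs form a subcomplex of $G(P_{k+l+2})$.
\item[(d)] If $\Sigma$ has $r$ legs, then each unital nondegenerate structure on $A$ gives a chain map $G(\Sigma)\to\operatorname{Hom}(A^{\otimes r},\Q)$.
\end{itemize}
\end{prop}

\begin{proof}
(a) Abbreviate the equations to $dD=-D\circ D$ and $d\omega=\omega\circ D$. For $\varphi=D$ or $\omega$ one gets $d^2\varphi=(\varphi\circ D)\circ D-\varphi\circ(D\circ D)$. Nested insertions cancel between the two terms. Disjoint insertions occur twice in the first term, with opposite signs since $D$ is odd.

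Now apply $d$ to a vertex which vanishes by \eqref{unit}. The only surviving terms are those in which $D_2$ multiplies $u$ with its left or with its right neighbour, and these two cancel by the first two relations. The relations for $D_2$ consist of cycles.

(b) Each relation, read from left to right, kills a graph or reduces its number of vertices. Reductions at different vertices commute. Two reductions at the same vertex either both give $0$, or both replace $D_2(u,u)$ by $u$. Hence normal forms exist and are unique.

(c) Substituting $\sigma+\tau$ for $\omega_{0,0}$ is a chain map. After the terms without a white vertex are discarded, distinct diagrams give distinct basis elements.

(d) Contract the forms along the edges, and use $d\sigma=0$.
\end{proof}

\section{Vertex-complexes}

In a basis graph, a unit can meet another vertex only at an output or at a special half-edge. We absorb such units into that vertex. Its $n$ remaining half-edges, indexed by $i\in\mathbb Z/n$, are regarded as the $0$-cells of a circle $S$. The $1$-cell $c_j$ between $j$ and $j+1$ is called a corner, and $\partial c_j$ is the $0$-cell $j$ minus the $0$-cell $j+1$. An absorbed unit lies in a corner.

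\begin{defn}
The \textbf{labels} of valence $n$ are
\begin{align*}
[i]&=\sigma(D_{n-1}(v_{i+1},\dots,v_{i-1}),v_i)&&(n\geq3),\\
[c_j]&=\sigma(D_n(v_{j+1},\dots,v_j),u)&&(n\geq2),
\end{align*}
and the forms $[p|q]$, obtained from $\omega$ by placing the first special entry at the cell $p$ and the second at the cell $q$. A special entry in a corner is $u$. We put $[i|i]=0$. For two units in the same corner there are two labels,
$$[c_j|c_j]^+=\omega(v_{j+1},\dots,v_j,\ul u,\ul u),\qquad
[c_j|c_j]^-=\omega(\ul u,v_{j+1},\dots,v_j,\ul u).$$
In low valence the labels are modified as follows. For $n=2$, subtract $\sigma(v_{j+1},v_j)$ from $[c_j]$, and replace both $[1|2]$ and $[2|1]$ by $\tau(v_1,v_2)$. For $n=1$, replace both $[1|c_1]$ and $[c_1|1]$ by $\tau(v_1,u)$. Undefined symbols are zero. Let $E_n$ be the span of the labels of valence $n$.
\end{defn}

The degree of $[p]$ is $n-3+\dim p$, and that of $[p|q]$ is $n-2+\dim p+\dim q$. Let $F(\Sigma)$ be the direct sum, over all graphs on $\Sigma$ with at least one vertex, of the tensor product of the spaces $E_n$ at the vertices. The modification above is unitriangular with respect to the number of vertices. So Proposition \ref{complex}(b) gives
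$$F(\Sigma)=\widetilde G(\Sigma)\quad\text{for stable }\Sigma.$$
For $P_1$ only the single unit is missing, and for $P_2$ only the line.

\begin{lem}\label{linear}
On a label one has $d=d_1+d_2$, where the terms of $d_i$ have $i$ vertices. In particular $F(\Sigma)$ is a complex. Moreover $d_1[i]=0$, and
\begin{align*}
d_1[c]&=[\partial c],& d_1[i|j]&=[j]-[i],\\
d_1[i|c]&=[c]-[i|\partial c],& d_1[c|i]&=-[c]-[\partial c|i],\\
d_1[c_j|c_j]^+&=-[j|c_j]-[c_j|j+1],& d_1[c_j|c_j]^-&=[j+1|c_j]+[c_j|j],\\
d_1[c|c']&=-[\partial c|c']+[c|\partial c']\quad(c\neq c').
\end{align*}
\end{lem}

\begin{proof}
In \eqref{dw}, a term with one vertex arises in two ways. First, $D_2$ may multiply a special unit with a neighbour. Since $D_2(v_j,u)=-v_j$ and $D_2(u,v_{j+1})=v_{j+1}$, this gives the terms $[\,\cdot\,|\,\cdot\,]$, with an extra sign when $D_2$ passes the other unit. Second, the outer form may be the summand $\sigma$ of $\omega_{0,0}$. This gives the terms $[\,\cdot\,]$, because $\sigma(v_i,D(\dots))=-[i]$ and $-\sigma(u,D(\dots))=-[c]$.

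In $d[c_j]$, a term with one vertex arises only when the outer multiplication is $D_2$. For arbitrary parities, $\sigma(D_2(x,y),u)$ equals $(-1)^{|x|+|y|}\sigma(x,y)$ plus a label. The two terms of this kind therefore contribute
$$\sigma(D(\dots),v_j)+\sigma(v_{j+1},D(\dots))=[j]-[j+1].$$

Terms without a label could only come from labels of degree $1$ and valence at most $2$. For $n=2$,
$$d[j|c_j]=\omega_{0,0}(v_j,v_{j+1})+\omega_{0,0}(D_2(v_{j+1},v_j),u),$$
and the part without a label is $\sigma(v_j,v_{j+1})+\sigma(v_{j+1},v_j)=0$. The same cancellation occurs for $[j+1|c_j]$, $[c_j|j]$ and $[c_j|j+1]$. In all four cases $d_2=\pm\tau(D_2(v_{j+1},v_j),u)$. For $n=1$ one finds $d[c_1|c_1]^\pm=\mp2\tau(v_1,u)$.
\end{proof}

For $n\geq3$, let $E_n^+\subset E_n$ be the kernel of the map sending each $[i]$ to $1$ and all other labels to $0$. Let $W_n$ be the common class of the $[i]$ in $E_n/E_n^+$. For $n\leq2$ put $E_n^+=E_n$. Finally, let $X_n\in E_n^+$ be the sum of all labels with two units. It has degree $n$ and is cyclically invariant as a form on $V$.

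\begin{lem}\label{sphere}
The inclusion $\Q X_n\to(E_n^+,d_1)$ is a quasi-isomorphism. Furthermore
\begin{equation}\label{dX}
dX_n=\sum_{j=2}^n\ \sum_{i\in\mathbb Z/n}X_{n-j+1}(D_j(v_{i+1},\dots,v_{i+j}),v_{i+j+1},\dots,v_{i+n}).
\end{equation}
\end{lem}

\begin{proof}
Give $S\times S$ the product cell structure, and cut each square $c_j\times c_j$ along the diagonal $\Delta$. For $n\geq3$, Lemma \ref{linear} identifies $E_n$ with the mapping cone of
$$(pr_2)_*-(pr_1)_*:C_*(S\times S,\Delta)\longrightarrow C_*(S),$$
shifted by $n-3$. The source has homology $\Q$ in degrees $1$ and $2$, and the map is an isomorphism on $H_1$. So the homology of the cone has the basis $[i]$, $X_n$, the second element being the fundamental class of the torus.

For $n=2$, one divides this cone by the subcomplex spanned by $[1]$, $[2]$ and $[1|2]-[2|1]$. This removes exactly the class $[i]$. The case $n=1$ follows from the last formula in the preceding proof.

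The terms of $dX_n$ in which a unit is multiplied add up to $d_1X_n=0$. The other terms are those of \eqref{dX}.
\end{proof}

Labels of degree $0$ and valence at most $2$ allow arbitrarily large graphs in a fixed degree. They can be removed. For $n=1,2$, Lemma \ref{sphere} lets us choose a rotation-invariant subspace $U_n\subset(E_n)_1$ which $d_1$ maps isomorphically onto $(E_n)_0$. Let $\overline F(\Sigma)$ be the quotient of $F(\Sigma)$ obtained by setting all labels in $U_n\oplus(E_n)_0$, $n=1,2$, equal to zero.

\begin{lem}\label{reduce}
The projection $F(\Sigma)\to\overline F(\Sigma)$ is a quasi-isomorphism of complexes. In each degree of $\overline F(\Sigma)$ the number of vertices is bounded.
\end{lem}

\begin{proof}
Put $U=U_1\oplus U_2$. By the proof of Lemma \ref{linear}, $d_2$ vanishes on $U_1$, and on $U_2$ it involves only univalent and trivalent labels. A triangular change of generators therefore replaces $(E_n)_0$ by $dU_n$. The kernel of the projection is then spanned by the graphs with at least one label in $U\oplus dU$, so it is a subcomplex.

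Filter the kernel by the total degree of the remaining labels, taken from an invariant graded complement. This filtration is finite in each degree. The differential of a remaining label lowers it, since no label has negative degree. On the associated graded complex only the isomorphism $U\to dU$ survives, and the K\"unneth formula shows that the kernel is acyclic.

In $\overline F(\Sigma)$, every vertex of valence at most $2$ has positive degree. The sum of $(\text{valence}-2)$ over all vertices depends only on $\Sigma$. This gives the bound.
\end{proof}

Let $J^k\subset\overline F(\Sigma)$ be spanned by the graphs with at least $k$ labels from the spaces $E_n^+$. These are subcomplexes. Indeed, $d_1$ preserves $E_n^+$, and each term of $d_2$ of a label other than $[i]$ contains a label other than $[i]$. It remains to consider the differences $[i]-[j]$. Modulo $J^1$ the black vertices are cyclically invariant, so
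\begin{equation}\label{dW}
d[i]\equiv-\sum\sigma(D(v_I),D(v_{I'})),
\end{equation}
summed over the unordered splittings of $\mathbb Z/n$ into two intervals $I,I'$ of length at least $2$. The summand is symmetric in $I$ and $I'$, as both arguments are odd. Hence \eqref{dW} does not depend on $i$.

We write $\pi:\overline F(\Sigma)\to K(\Sigma):=\overline F(\Sigma)/J^1$. The complex $K(\Sigma)$ has only the labels $W_n$, and $K(\Sigma)_\Gamma$ is Kontsevich's complex.

A graph of degree $0$ in $\overline F$ has only trivalent labels $[i]$. Let $\varepsilon$ take the value $1$ on each such graph. It factors through $K$, and $dW_4$ is the difference of the two trivalent trees. So $\varepsilon d=0$. The next calculation will show that the class $X_1$ is detected geometrically.

\begin{lem}\label{twelve}
There are rotation-invariant linear maps $\theta:\overline F(P_n)_1\to\Q$ such that
\begin{itemize}
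\item[(a)] a tree obtained by grafting $x$ of degree $1$ and $y$ of degree $0$ has the value $\theta(x)\varepsilon(y)$;
\item[(b)] $\theta(d[i])=1$ for the labels $[i]$ of valence $5$, and $\theta(dx)=0$ for all other labels $x$ of degree $2$;
\item[(c)] $\theta(X_1)=12$.
\end{itemize}
\end{lem}

\begin{proof}
We first work in $F$, to which $\varepsilon$ is pulled back. Let $\eta$ be a scalar of degree $1$ with $\eta^2=0$. Evaluate trees on the free $\Q[\eta]$-module with one generator $v$ of degree $1$, where $\sigma(v,v)=1$. Rotations act freely on the labels other than $\tau$, so one value may be prescribed for each of their orbits. The letter $u$ now serves only to name labels. Put
\begin{gather*}
D_2(v,v)=v,\qquad D_3(v,v,v)=\eta v,\qquad \sigma(D_3(v,v,v),u)=2\eta,\\
\omega_{1,0}(v,\ul x,\ul y)=-\omega_{0,1}(\ul x,v,\ul y)=p_{xy}\,\eta\qquad(x,y\in\{v,u\}),\\
p_{vv}=2,\qquad p_{vu}=p_{uv}=3,\qquad p_{uu}=6.
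\end{gather*}
All other labels get the value $0$. This includes those of degree $0$ and valence at most $2$. A tree $z$ of degree $1$ then has a value $\theta(z)\eta$, and (a) holds.

Since $v$ and $\eta$ are odd, the three terms $D_3(\dots D_2\dots)$ in \eqref{dD} contribute $(1-1+1)\eta v$. The other two contribute $D_2(\eta v,v)-D_2(v,\eta v)=-2\eta v$. Hence $dD_4$ has the value $\eta v$, which gives $\theta(d[i])=1$. In the same way, the differential of $\sigma(D_4(\dots),u)$ has the value $-(2\eta-2\eta)=0$.

The other labels of degree $2$ are the $\omega_{k,l}$ with $k+l=2$ and special entries $x,y\in\{v,u\}$. Let $r_{xy}\eta$ be the value of $\sigma(D_3(\dots,x,\dots),y)$. Thus $r_{vv}=1$, $r_{vu}=2$ and $r_{uv}=r_{uu}=0$. By \eqref{dw},
\begin{align*}
\theta(d\omega_{2,0})=\theta(d\omega_{0,2})&=p_{xy}-p_{vy}-p_{xv}+r_{xy}+r_{yx},\\
\theta(d\omega_{1,1})&=2p_{xv}-2p_{vy}+r_{xy}-r_{yx}.
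\end{align*}
Both expressions vanish for all four choices of $x,y$. This proves (b). For (c), the Koszul rule gives $X_1(v)=\omega_{1,0}(v,\ul u,\ul u)-\omega_{0,1}(\ul u,v,\ul u)=12\eta$.

Finally, the elements of $dU$ are free generators. So there is an invariant functional $\rho$ on trees of degree $0$, which is a derivation for grafting with respect to $\varepsilon$, and which satisfies $\rho d=\theta$ on $U$. Replace $\theta$ by $\theta-\rho d$. This preserves (a), (b) and (c), because $\varepsilon d=0$, $d^2=0$ and $dX_1=0$. The new functional descends to $\overline F$.
\end{proof}

\section{Surfaces with two vector fields}

\begin{defn}
Let $\mathcal V(\Sigma)$ be the space of pairs $(\zeta_1,\zeta_2)$ of continuous vector fields on $\Sigma$ without a common zero, such that on $\partial\Sigma$ the field $\zeta_1$ is positively tangent and $\zeta_2=0$. The \textbf{moduli space of surfaces with two vector fields} is the homotopy quotient
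$$\mathcal M(\Sigma):=\mathcal V(\Sigma)/\!/\Diff(\Sigma).$$
\end{defn}

The identity component $\Diff_0(\Sigma)$ is contractible \cite{ES,Gr}, so there is a fibration $\mathcal V(\Sigma)\to\mathcal M(\Sigma)\to B\Gamma$. Let $e$ be the Euler class of the vertical tangent bundle of the universal surface, relative to the boundary tangent. The fibre integral of $e^{i+1}$ is the Miller--Morita--Mumford class $\kappa_i\in H^{2i}(B\Gamma)$.

\begin{lem}\label{fields}
\begin{itemize}
\item[(a)] $\mathcal V(\Sigma)\simeq\operatorname{Map}((\Sigma,\partial\Sigma),(S^3,1))$. This space is connected. Its cohomology is the free graded commutative algebra on one $\Gamma$-invariant class of degree $1$ and a copy of $H^1(\Sigma)$ in degree $2$.
\item[(b)] The classes $\kappa_i$, $i\geq1$, vanish on $\mathcal M(\Sigma)$.
\end{itemize}
\end{lem}

\begin{proof}
Up to scaling, $(\zeta_1,\zeta_2)$ is a section of the sphere bundle of $T\Sigma\oplus T\Sigma$. This bundle is trivial, and the boundary values are null-homotopic. The mapping space in (a) is a connected topological group. Obstruction theory identifies its $j$-th rational homotopy group naturally with $H^{3-j}(\Sigma,\partial\Sigma)$, and (a) follows by Poincar\'e duality. For (b), note that $e^2$ is the relative Euler class of the doubled vertical tangent bundle. Over $\mathcal M(\Sigma)$ the boundary section of this bundle extends without zeros, so $e^2=0$.
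\end{proof}

We need a model in which any two legs can be glued. Give $\Sigma$ corners at the ends of the legs, and fix rectangular collars of the legs. The sphere bundle above is the fibrewise join of two copies of the circle bundle of tangent directions. Replace both copies by the circle bundle of tangent \emph{lines}. Let $\mathcal Q(\Sigma)$ be the space of sections of the new join whose boundary values lie in the first copy, and are the normal line on the legs and the tangent line elsewhere.

The map between the two joins has degree $4$ on each fibre $S^3$. Hence it is a rational equivalence of section spaces. The two boundary conditions differ only at the legs. There they are homotopic, since $S^3$ is simply connected, and $\Diff(\Sigma)$ acts trivially. So $\mathcal V(\Sigma)$ and $\mathcal Q(\Sigma)$ are joined by equivariant rational homology equivalences. Lemma \ref{fields}(a) holds for $\mathcal Q(\Sigma)$ as well.

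Let $\operatorname{Met}(\Sigma)$ be the convex set of Riemannian metrics which are standard near the legs. It is acted on freely by $\Diff_0(\Sigma)$. Put
$$T(\Sigma):=(\operatorname{Met}(\Sigma)\times\mathcal Q(\Sigma))/\Diff_0(\Sigma).$$
Here each factor is read as the simplicial set of its families over simplices, so that the quotient map is a principal fibration with contractible group. Each metric gives a weak equivalence $\mathcal Q(\Sigma)\to T(\Sigma)$, and
\begin{equation}\label{borel}
H_*(\Gamma;C_*T(\Sigma))\cong H_*(\mathcal M(\Sigma)).
\end{equation}
The simplices of $T(\Sigma)$ are isomorphism classes of families of marked Riemannian surfaces with a section. Gluing along legs is therefore strictly associative and equivariant. The shuffle product carries this over to chains.

For a disc, $H_*(T(P_n))$ has a basis $1,\xi$, of degrees $0$ and $1$. The class $\xi$ is a loop of sections, varying only in a small disc, which has degree one as a map to $S^3$. It is preserved by rotations, and by gluing on another disc with a fixed section.

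The strips $T(P_2)$ form a semigroup under gluing. For a possibly non-unital differential graded algebra $R$ and a bimodule $N$, let $\Hoch(R,N)=\bigoplus_{q\geq0}N\otimes(sR)^{\otimes q}$ be the unnormalized Hochschild complex.

\begin{lem}\label{cut}
If $\Sigma$ is obtained from $\Sigma'$ by gluing two of its legs, then gluing induces a quasi-isomorphism
$$\Hoch(C_*T(P_2),C_*T(\Sigma'))\longrightarrow C_*T(\Sigma).$$
\end{lem}

\begin{proof}
By the Eilenberg--Zilber theorem, the source computes the homology of the realization of the semi-simplicial space $Z_q=T(\Sigma')\times T(P_2)^q$. This space is augmented over $T(\Sigma)$. It describes surfaces cut along $q+1$ parallel arcs, and its face maps close one cut.

Fix $q$ and metrics on the pieces. For a set $I$ of the arcs, let $\mathcal Q_I\subset\mathcal Q(\Sigma)$ consist of the sections equal to the normal line on these arcs. The diagram formed by the $q+1$ vertex maps $Z_q\to Z_0$ and the augmentation is weakly equivalent to the diagram of inclusions
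$$\mathcal Q_{\{0,\dots,q\}}\subset\mathcal Q_{\{i\}}\subset\mathcal Q(\Sigma).$$
Restriction of sections to the disjoint union of the arcs is a fibration. Thus $Z_q$ is the homotopy fibre product of $q+1$ copies of $Z_0$ over $T(\Sigma)$.

The homotopy fibres $\Phi_q$ of $Z_q\to T(\Sigma)$ therefore satisfy $\Phi_q\simeq\Phi_0^{q+1}$, with the projections as face maps. Since $T(\Sigma)$ is connected, $\Phi_0$ is nonempty, and the realization of $\Phi_0^{\bullet+1}$ is contractible. Realization commutes with homotopy fibres over a fixed base, so $|Z_\bullet|\to T(\Sigma)$ is a weak equivalence.
\end{proof}

The first link between graphs and vector fields is an inequality.

\begin{prop}\label{bound}
For all $\Sigma$ and $i$, one has $\dim H_i(\overline F(\Sigma))\leq\dim H_i(T(\Sigma))<\infty$. For stable $\Sigma$, the map $\varepsilon:K(\Sigma)\to\Q$ is a quasi-isomorphism.
\end{prop}

\begin{proof}
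Let $K_k\subset J^k/J^{k+1}$ be spanned by the graphs with $k$ labels $X_n$ and all other labels $W_n$. It is a subcomplex by \eqref{dX} and \eqref{dW}. Filtering by the number of vertices leaves only $d_1$. So Lemmas \ref{sphere} and \ref{reduce} show that the inclusion is a quasi-isomorphism.

Number the $k$ vertices labelled by $X$, and lower the degree of each by one. This gives a complex $K_k'$ such that $K_k$ is $(K_k'\otimes\sgn)_{S_k}$, shifted up by $k$.

We use the following theorem of Costello \cite[Section 2]{C2}. The moduli space of stable bordered Riemann surfaces with $r$ marked boundary points and $k$ marked interior points is weakly equivalent, as an orbispace, to a cell complex. Its cells correspond to ribbon graphs with $r$ legs, $k$ numbered vertices of valence at least $1$, and other vertices of valence at least $3$. A cell is a product of moduli spaces of discs. Its closed factors are a cyclohedron of dimension $n-1$ for a numbered vertex of valence $n$, and an associahedron of dimension $n-3$ for any other vertex.

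The facets of these polytopes are exactly the terms of \eqref{dX} and \eqref{dW}. Our coefficients are $\pm1$ and satisfy $d^2=0$. The boundary of an edge is the difference of its endpoints, namely $\pm((ab)c-a(bc))$ or $\pm(X_1(ab)-X_1(ba))$. By induction on dimension, such coefficients are the incidence numbers for unique orientations of the faces of a polytope. Thus $K_k'$ is, $S_k$-equivariantly, the cellular complex of the covering of Costello's complex on which the surface is identified with $\Sigma$ up to isotopy.

For stable $\Sigma$, this covering is equivalent to a bundle over Teichm\"uller space whose fibre is the ordered configuration space of $k$ points in $\Sigma$. The case $k=0$ gives the second claim. For $P_1$ and $P_2$ one has $K_0=0$, and for $k\geq1$ the moduli space is the configuration space divided by a free action of a contractible group.

Let $B_k\Sigma$ be the unordered configuration space. The filtration $J^k$ is finite in each degree, and so
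$$\dim H_i(\overline F(\Sigma))\leq\sum_{k\geq0}\dim H_{i-k}(B_k\Sigma;\sgn).$$
By \cite{Mc,B}, the space $\operatorname{Map}((\Sigma,\partial\Sigma),(S^3,1))$ is equivalent to the space of configurations in $\Sigma$ with labels in $S^1$. It splits stably into the Thom spaces of the rank $k$ permutation bundles over $B_k\Sigma$. By the Thom isomorphism, the sum above is $\dim H_i(T(\Sigma))$. This is finite by Lemma \ref{fields}(a).
\end{proof}

\section{Homology of the graph-complex}

It remains to show that the bound is attained. For this, we map graphs to families of surfaces.

\begin{prop}\label{map}
There are $\Gamma$-equivariant chain maps $f:\overline F(\Sigma)\to C_*T(\Sigma)$, compatible with gluing, such that the augmentation of $f$ is $\varepsilon$ and $f(X_1)$ represents a nonzero multiple of $\xi$.
\end{prop}

\begin{proof}
A graph cuts $\Sigma$ into discs, one for each vertex. Hence it suffices to define $f(x)\in C_*T(P_n)$ for the labels $x$ of valence $n$, equivariantly under rotation and with $\partial f(x)=f(dx)$. We do this by induction on the degree, and obtain equivariance by averaging. The obstruction for $x$ is the class of the cycle $f(dx)$. It vanishes for $|x|=1$ because $\varepsilon d=0$, and for $|x|\geq3$ because $H_{\geq2}(T(P_n))=0$. Only degree $2$ needs attention.

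First consider $K$. Choose an invariant $0$-chain $f_0(W_3)$ of augmentation $1$, and choose $f_0(W_4)$ accordingly. Then
$$[f_0(dW_5)]=\lambda\xi\qquad\text{for some }\lambda\in\Q.$$
We claim that $\lambda\neq0$. Otherwise $f_0$ extends to equivariant chain maps $K(\Sigma)\to C_*T(\Sigma)$. For stable $\Sigma$, their composite with the augmentation is a quasi-isomorphism by Proposition \ref{bound}. By \eqref{borel}, the map $H_*(\mathcal M(\Sigma))\to H_*(B\Gamma)$ is then surjective. Take $\Sigma$ of large genus, with one boundary circle and one leg. Then $\kappa_1\neq0$ in $H^2(B\Gamma)$ by \cite{Mi}, which contradicts Lemma \ref{fields}(b).

Now choose rotation-invariant cycles $\xi_n\in C_1T(P_n)$ representing $\xi$. On labels of valence $n$ put
$$f(x)=f_0(\pi x)\quad\text{if }|x|=0,\qquad\quad
f(x)=f_0(\pi x)-\lambda\theta(x)\xi_n\quad\text{if }|x|=1.$$
By Lemma \ref{twelve}(a), for every tree $z$ of degree $1$ the difference $f(z)-f_0(\pi z)$ is a cycle of class $-\lambda\theta(z)\xi$. For a label $x$ of degree $2$, Lemma \ref{twelve}(b) then gives
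$$[f(dx)]=[f_0(d\pi x)]-\lambda\theta(dx)\xi=0.$$
So $f$ extends to all labels. Finally $\pi X_1=0$, and hence $f(X_1)=-12\lambda\xi_1$.
\end{proof}

\begin{thm}\label{main}
For every stable surface $\Sigma$, the composite
$$\widetilde G(\Sigma)\longrightarrow\overline F(\Sigma)\stackrel{f}{\longrightarrow}C_*T(\Sigma)$$
is a $\Gamma$-equivariant quasi-isomorphism, compatible with gluing along legs. Consequently
$$H_*(G(\Sigma))\cong H_*(\mathcal M(\Sigma);\Q).$$
Under this isomorphism, the projection of $G(\Sigma)$ onto Kontsevich's complex corresponds to the forgetful map $\mathcal M(\Sigma)\to B\Gamma$.
\end{thm}

\begin{proof}
By Lemma \ref{reduce} and Proposition \ref{bound}, the first claim follows once $f$ is surjective on homology. We use induction on the first Betti number of $\Sigma$.

Let $\Sigma=P_n$ with $n\geq2$. Attach $X_1$ to one leg of a trivalent tree with $n+1$ legs. This is a cycle, and $f$ maps it to a nonzero multiple of $\xi$. If $n\geq3$, a trivalent tree with $n$ legs is mapped to the class $1$. This settles the stable discs. For $n=2$ there are no graphs of degree $0$ in $\overline F(P_2)$. So Proposition \ref{bound} shows that $f$ identifies $H_*(\overline F(P_2))$ with the ideal $\Q\xi$ in $H_*(T(P_2))=\Q[\xi]/(\xi^2)$.

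If $\Sigma$ is not a disc, cut it along a non-separating arc away from the legs. The resulting surface $\Sigma'$ has two more legs and smaller first Betti number. It is stable, since the annulus without legs was excluded. Gluing gives a commutative square
$$\begin{CD}
\Hoch(\overline F(P_2),\overline F(\Sigma')) @>>> \overline F(\Sigma)\\
@VVV @VV{f}V\\
\Hoch(C_*T(P_2),C_*T(\Sigma')) @>>> C_*T(\Sigma).
\end{CD}$$
The bottom map is a quasi-isomorphism by Lemma \ref{cut}. Filter the two Hochschild complexes by tensor length, and put $N=H_*(T(\Sigma'))$. By induction, the left map induces on the first page the inclusion
$$N\otimes(\Q\xi)^{\otimes q}\longrightarrow N\otimes(\Q[\xi]/(\xi^2))^{\otimes q}.$$
The bimodule $N$ is unital, because attaching a standard strip is homotopic to the identity. The displayed inclusion is thus a section of the projection onto the normalized Hochschild complex, and so it is a quasi-isomorphism. Hence the left map is a quasi-isomorphism, and the square shows that $f$ is surjective on homology. This completes the induction.

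Since the stabilizers of graphs are finite, $\widetilde G(\Sigma)$ consists of projective $\Q\Gamma$-modules. Therefore $H_*(G(\Sigma))=H_*(\Gamma;\widetilde G(\Sigma))$, and \eqref{borel} gives the isomorphism. The last claim holds because $f$ and $\pi$ both respect the augmentations, and $K(\Sigma)$ is a projective resolution of $\Q$.
\end{proof}

\begin{cor}\label{cor}
Let $\Sigma$ be stable, with first Betti number $b$.
\begin{itemize}
\item[(a)] The homology of $\widetilde G(\Sigma)$ has the Poincar\'e series $(1+t)/(1-t^2)^b$.
\item[(b)] A cycle in Kontsevich's complex on which some nonconstant monomial in $\kappa_1,\kappa_2,\dots$ is nonzero does not lift to a cycle in $G(\Sigma)$.
\item[(c)] Let $\Sigma$ have genus $g$, one boundary circle and at least one leg. For each $i>0$ one has $H_i(G(\Sigma))=0$ when $g$ is large enough.
\end{itemize}
\end{cor}

\begin{proof}
Parts (a) and (b) follow from the theorem and Lemma \ref{fields}.

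In (c), $\Diff(\Sigma)$ is equivalent to the group fixing the whole boundary. A section of the sphere bundle of $T\Sigma\oplus T\Sigma$ is an $SO(2)$-equivariant map from the oriented frame bundle to $S^3$. Thus $\mathcal M(\Sigma)$ is the moduli space for the tangential structure $\mathbb{CP}^1=S^3/SO(2)\to BSO(2)$.

Randal-Williams \cite[Theorem 1.2 and Section 1.5]{RW} proves that, for an orientable tangential structure, all homology groups of the moduli spaces stabilize provided that $H_0$ does. The stable homology is that of the infinite loop space of the associated Madsen--Tillmann spectrum. Our structure has the $2$-connected fibre $S^3$, so $H_0$ is the same as for orientations, and it stabilizes. The spectrum is the Thom spectrum of a virtual bundle of rank $-2$ over $\mathbb{CP}^1$. It has cells only in dimensions $-2$ and $0$. Each component of its infinite loop space is therefore rationally acyclic.
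\end{proof}

\begin{expl}
For $n\geq3$, the complex $G(P_n)$ has exactly two homology classes. They are represented by the operations
$$\sigma(a_1\cdots a_{n-1},a_n)\qquad\text{and}\qquad X_1(a_1\cdots a_n),$$
with any bracketing. The second one vanishes for cyclic algebras, but not in general. Let $A$ be the exterior algebra on $x$ and $y$, of degrees $1$ and $-1$. Let $\operatorname{tr}$ be the coefficient of $xy$, and let $\delta$ be the derivation of degree $1$ with $\delta x=0$ and $\delta y=xy$. Put
$$\langle a,b\rangle_{0,0}=\operatorname{tr}(ab),\qquad
\langle a,b,c\rangle_{1,0}=\pm\operatorname{tr}(\delta(a)bc),$$
with the sign coming from suspension, and let all other components be zero. The equations \eqref{dw} reduce to associativity, the trace property and the Leibniz rule. The structure is unital and nondegenerate, and $X_1(y)=\pm1$.
\end{expl}

\begin{expl}
Let $\Sigma$ be the torus with one hole and no legs. Then $\Gamma=SL_2(\mathbb Z)$, which has rational cohomological dimension one and no invariants in $\operatorname{Sym}^k\Q^2$ for $k>0$. The theorem, Lemma \ref{fields}(a) and the Serre spectral sequence give $H^0=H^1=\Q$, $H^2=0$, and
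$$H^{2k+1}(G(\Sigma))\cong H^{2k+2}(G(\Sigma))\cong H^1(SL_2(\mathbb Z);\operatorname{Sym}^k\Q^2)\qquad(k\geq1).$$
By the Eichler--Shimura isomorphism, the dimension of this space is the sum of the dimensions of the spaces of modular forms and of cusp forms of weight $k+2$. Kontsevich's complex for the same surface has homology only in degree $0$.
\end{expl}

\section{Further Remarks}

\begin{rem}\label{scope}
If $D_1=0$, then every boundary evaluates to zero. Since $\tau$ lies in the ideal generated by $dU$, it vanishes for such a unital structure. Nondegeneracy then says exactly that $A$ is finite-dimensional and $A\to A^*$ is a quasi-isomorphism. By the standard results on minimal models and strict units \cite{LH}, every homologically unital A$_\infty$-algebra with finite-dimensional homology and a bimodule quasi-isomorphism $A\to A^*$ has a model as in Definition \ref{unital}. These structures are also called weak proper Calabi--Yau structures.
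\end{rem}

\begin{rem}
Two earlier ideas suggested the form of Theorem \ref{main}. In Lurie's account of field theories \cite[Section 4.2]{L}, a Calabi--Yau structure is a homotopy fixed point for $SO(2)$. An $\infty$-inner-product should supply such data only over the $2$-skeleton $\mathbb{CP}^1$ of $BSO(2)$. This heuristic is not used in the proof. The principle of recovering moduli spaces of structured surfaces from discs is due to Costello \cite{C1,C2} and Giansiracusa \cite{Gi}. The number $12$ in Lemma \ref{twelve} agrees with the known proportion between $\kappa_1$ and the cocycle counting $5$-valent vertices; see \cite{I}.
\end{rem}

\begin{rem}
The proof uses rational coefficients, both for averaging and because $\Omega^2S^3$ has no rational homology above degree one. It also uses the unit, which supplies the corners in Lemma \ref{sphere}. Integral and non-unital versions are not treated here.
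\end{rem}

\end{document}
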